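\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\wKF}{\mathsf{wK4}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Grz}{\mathsf{Grz}}
\newcommand{\SxS}{\mathsf{S5}\times\mathsf{S5}}
\newcommand{\Dp}{\Diamond^{+}}
\newcommand{\Bp}{\Box^{+}}
\newcommand{\Ds}{\Diamond^{s}}
\newcommand{\Cn}{\mathsf{C}}
\newcommand{\Bef}{\mathsf{B}}
\newcommand{\bw}{\mathit{bw}}
\newcommand{\grz}{\mathit{grz}}
\newcommand{\blk}{\mathit{blk}}
\newcommand{\lab}[2]{\langle #1,#2\rangle}
\newcommand{\tp}{\mathfrak{t}}
\newcommand{\PSpace}{\textnormal{\textsc{PSpace}}}

\title{Repairing Craig Interpolation for Weak K4\\ and Logics of Bounded Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

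\begin{document}
\maketitle

\begin{abstract}
A repair of a modal logic is a conservative extension by new connectives that has the Craig interpolation property. We show that weak $\mathsf{K4}$ has a \PSpace-complete repair, which is the least one over Alexandrov spaces. This answers a question of Kurucz, Wolter and Zakharyaschev. Our main result is that some standard decidable logics above weak $\mathsf{K4}$ have no decidable repair at all. For every $n\ge 2$, the logics $\GL$ and $\Grz$ of width $n$ contain an implication such that every conservative extension with an interpolant for it is undecidable, whatever the new connectives are and whether or not they have a semantics. The same is true of $\SxS$. We also determine which finitely axiomatisable subframe logics of width two without proper clusters have a decidable repair.
\end{abstract}

\section{Introduction}

The logic $\wKF=\mathsf K\oplus(\Diamond\Diamond p\to p\lor\Diamond p)$ describes the derivative operation of topology~\cite{Esakia}. Its extensions include the provability logic $\GL$ and the Grzegorczyk logic $\Grz$. Write $\Dp\chi$ for $\chi\lor\Diamond\chi$ and $\Bp$ for the dual operator. The axiom
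\[
\bw_n=\bigwedge_{i=0}^{n}\Dp p_i\to\bigvee_{i\ne j}\Dp(p_i\land\Dp p_j)
\]
says that a rooted frame has \emph{width} at most $n$, that is, has no antichain of $n+1$ points. By Fine's theorem on subframe logics~\cite{Fine}, $\GL_n=\GL\oplus\bw_n$ and $\Grz_n=\Grz\oplus\bw_n$ are the logics of the finite rooted strict and reflexive partial orders of width at most $n$, respectively. In particular, they are decidable.

An \emph{interpolant} for $\varphi\to\psi$ in a logic $L$ is a formula $\iota$ whose variables occur in both $\varphi$ and $\psi$ and for which $\varphi\to\iota$ and $\iota\to\psi$ belong to $L$. If all implications in $L$ have interpolants, $L$ has the \emph{Craig interpolation property} (CIP). When the CIP fails, one can try to decide which implications have interpolants, as Kurucz, Wolter and Zakharyaschev~\cite{KWZ} did for $\wKF$. Alternatively, one can enlarge the language until all of them do. The same paper asks which connectives would achieve this for $\wKF$.

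\begin{example}\label{ex}
$(i)$ The implication $\Diamond\Diamond p\land\neg\Diamond p\to\Diamond\Diamond\neg q\lor q$ is in $\wKF$ but has no interpolant there~\cite{KWZ}. Over irreflexive frames, it acquires one if we add a constant saying that the cluster of the current point has at least two elements.

$(ii)$ Let $i,j$ range over $1,\dots,n$, and let
\begin{align*}
\varphi_n&=\Dp(s\land q)\land\Bp(t\to\neg\Dp q),\\
\psi_n&=\neg\bigwedge_i\Bigl(\Dp(t\land\Dp x_i)\land\Bp\bigl(\Dp x_i\to\neg s\land\bigwedge_{j\ne i}\neg x_j\bigr)\Bigr).
\end{align*}
Substitute $s\land q$ for $p_0$ and $x_i\land\neg\Dp q$ for $p_i$ in $\bw_n$. In $\wKF$, the formula $\varphi_n\land\neg\psi_n$ implies the antecedent of this instance and contradicts each disjunct of its consequent. So $\varphi_n\to\psi_n$ is in $\wKF\oplus\bw_n$. One possible interpolant is a binary connective saying that some visible $s$-point is seen by no visible $t$-point. There are many other possibilities, because at some points no choice of $q$ makes $\varphi_n$ true and no choice of the $x_i$ makes $\psi_n$ false. \hfill$\dashv$
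\end{example}

Add countably many connectives of finite arity to the language of a normal modal logic $L$. We call a set $L'$ of formulas in the new language an \emph{expansion} of $L$ if it contains $L$ and is closed under modus ponens, substitution, and necessitation for the boxes of $L$. It is \emph{conservative} if its formulas in the old language are exactly those of $L$. A \emph{repair} of $L$ is a conservative expansion with the CIP. Nothing is assumed about the new connectives, not even that they respect provable equivalence. Every Kripke complete logic has a repair (Lemma~\ref{mso}), so we study the following
\begin{description}
\item[\emph{repair problem} for a decidable logic $L$:] does $L$ have a decidable repair?
\end{description}

For $\wKF$ the answer is positive. It suffices to add a strict diamond and operators that count within a cluster. The resulting logic is \PSpace-complete, and over Alexandrov spaces every repair defines these operators.

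For $\GL_n$ and $\Grz_n$ with $n\ge2$ the answer is negative: \emph{every} conservative expansion in which $\varphi_n\to\psi_n$ has an interpolant is undecidable. In contrast, $\GL_1$ and $\Grz_1$ have decidable repairs, and $\GL$ and $\Grz$ have the CIP~\cite{CZ}. The result is sharp at width two, since every finitely axiomatisable subframe logic properly containing $\GL_2$ or $\Grz_2$ has a decidable repair. The closest earlier negative results~\cite{tenCate,tCC} concern richer languages and assume that the new formulas are interpreted in the original structures.

Section~\ref{prelim} sets up our method and illustrates it by showing that $\SxS$ has no decidable repair. Section~\ref{wk4} repairs $\wKF$. Section~\ref{undec} proves the main theorem, and Section~\ref{two} gives the classification for width two. Earlier work and open questions are discussed in Section~\ref{disc}.

\section{Preliminaries}\label{prelim}

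For standard notions of modal logic we refer to~\cite{CZ}. A frame $(W,R)$ validates $\wKF$ iff it is \emph{weakly transitive}, which means that the reflexive closure $R^+$ of $R$ is transitive. In such a frame, $w$ \emph{sees} $v$ if $wR^+v$, and the \emph{cone} of $w$ is the set of points it sees. The \emph{cluster} $C(w)$ consists of the points that see $w$ and are seen by $w$. We write $wR^sv$ if $w$ sees $v$ and $v\notin C(w)$. All languages are assumed to be effectively presented.

The first lemma is folklore. We write MSO for monadic second-order logic.

\begin{lemma}\label{mso}
The logic of any class $\mathcal K$ of frames has a repair. If the MSO theory of $\mathcal K$ is decidable, then it has a decidable repair.
\end{lemma}
\begin{proof}
Add a $k$-ary connective for each MSO formula $\xi(x,P_1,\dots,P_k)$, with $\xi$ as its truth condition, and take the formulas valid in $\mathcal K$. Each formula $\varphi$ translates effectively to an MSO formula $\varphi^*(x)$. If $\varphi(\bar p,\bar q)\to\psi(\bar p,\bar r)$ is valid, then the connective for $\exists\bar Q\,\varphi^*$, applied to the shared variables $\bar p$, is an interpolant.
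\end{proof}

For instance, $\GL_1$ and $\Grz_1$ have decidable repairs because the MSO theory of finite linear orders is decidable.

For negative results, we need to control an interpolant about which nothing else is known. The \emph{canonical model} of an expansion $L'$ consists of the maximal $L'$-consistent sets, with the usual relations for the boxes of $L$. A formula is \emph{true} at a point if it belongs to it. The Booleans and the old boxes obey their Kripke truth conditions, all formulas in $L'$ are true everywhere, and every $L'$-consistent formula is true somewhere.

We use this model in two settings. If $L\supseteq\wKF$, we only consider the preorder $R^+$, and put $\Box^*=\Bp$. The other setting is $L=\SxS$, the logic of frames $X\times Y$ in which $R_i$ changes the $i$th coordinate arbitrarily. Here the canonical relations $R_1,R_2$ are commuting equivalences, a cone is an $(R_1\circ R_2)$-class, and we put $\Box^*=\Box_1\Box_2$. In both settings, $\Box^*$ quantifies over the cone. A formula is \emph{plain} if it uses only the Booleans and the diamonds of the relations considered.

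A \emph{chart at} a point $w$ of the canonical model is a p-morphism $h$, for these relations, from the cone of $w$ onto a finite frame, such that each fibre $h^{-1}(u)$ is defined within the cone by some formula.

\begin{lemma}\label{chart}
Let $L'$ be a conservative expansion of $L$.
\begin{description}
\item[$(a)$] Let $\mathfrak F$ be a finite rooted frame for $L$ with a valuation of finitely many variables. Then some point has a chart onto $\mathfrak F$ that maps it to the root and preserves these variables.
\item[$(b)$] Let $\iota(\bar p)$ be an interpolant in $L'$ for a plain implication $\varphi(\bar p,\bar q)\to\psi(\bar p,\bar r)$. Let $h$ be a chart onto $\mathfrak F$ with $v$ in its domain. Fix a valuation of $\bar p$ in $\mathfrak F$, and let formulas $\bar\theta$ define its preimage under $h$. If some valuation of $\bar q$ makes $\varphi$ true at $h(v)$, then $\iota(\bar\theta)$ is true at $v$. If some valuation of $\bar r$ makes $\psi$ false at $h(v)$, then $\iota(\bar\theta)$ is false at $v$.
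\end{description}
\end{lemma}
\begin{proof}
$(a)$ We use the Jankov--Fine formula of $\mathfrak F$. Take a fresh variable $y_u$ for each point $u$. The formula asserts the variable of the root and states under $\Box^*$ that exactly one $y_u$ is true, that $y_u$ implies the literals true at $u$, and that $y_u$ implies $\Diamond y_{u'}$ or $\neg\Diamond y_{u'}$ according to whether $u'$ is accessible from $u$ (for each diamond considered). It is satisfiable in $\mathfrak F$, and so $L'$-consistent by conservativity. At a point where it is true, the $y_u$ define the required chart.

$(b)$ Let $\bar\zeta$ define the preimage of the valuation of $\bar q$. As p-morphisms preserve plain formulas, $\varphi(\bar\theta,\bar\zeta)$ is true at $v$. Also, $\varphi(\bar\theta,\bar\zeta)\to\iota(\bar\theta)$ is in $L'$. The second claim is symmetric.
\end{proof}

Our first application is to $\SxS$. It adapts ten Cate's idea of naming the current point by different variables on the two sides of an implication~\cite{tenCate}. Single points cannot be named in $\SxS$, so we name rectangles. Put
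\begin{align*}
\blk(x)&=\Box^*(x\to p)\land\Box^*\bigl(p\land(\Diamond_1x\lor\Diamond_2x)\to x\bigr)\land\Box^*(\Diamond_1x\land\Diamond_2x\to x)\land\neg\Box^*\neg x,\\
f_k(x)&=p\land\Diamond_2(e_k\land\Diamond_1x),\quad\text{for }k=1,2,\\
\chi(x)&=\blk(f_1x)\land\blk(f_2x)\land\Box^*(f_1f_2x\leftrightarrow f_2f_1x).
\end{align*}
Suppose $x\land y\land\blk(x)\land\blk(y)$ is true at $w$, and $x$ is true at a point $v$ of the same cone. Take $u$ with $wR_1uR_2v$. Then $x$ is true at $u$, and so $p$ is true at $u$ and $v$. Hence $y$ is true at $u$, and then at $v$. By symmetry, $x$ and $y$ agree on the cone. Thus, $\SxS$ contains
\begin{equation}\label{impS5}
x\land\blk(x)\land\chi(x)\ \to\ \bigl(y\land\blk(y)\to\chi(y)\bigr).
\end{equation}

\begin{theorem}\label{s5}
Every conservative expansion of $\SxS$ in which \eqref{impS5} has an interpolant is undecidable.
\end{theorem}
\begin{proof}
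Let $\iota(p,e_1,e_2)$ be an interpolant in $L'$. A tiling system consists of a finite set $T$ of tiles and horizontal and vertical matching relations $H_1,H_2\subseteq T\times T$. By the Gurevich--Koryakov theorem~\cite[Section~3.1]{BGG}, no decidable set contains all systems that tile some torus $\mathbb Z_m^2$ and no system that fails to tile $\mathbb N^2$. Regard the tiles as variables. Let $\alpha$ be the conjunction of $z\land\blk(z)$, of $\Box^*(p\to\iota)$, of a formula saying that exactly one tile holds at each $p$-point, and of
\[
\Box^*\bigl(p\land\Diamond_k(p\land t)\to t\bigr),\qquad
\Box^*\bigl(f_k(p\land t)\to\bigvee_{(t,t')\in H_k}t'\bigr),\qquad\text{for }t\in T,\ k=1,2.
\]

Suppose the system tiles $G=\mathbb Z_m^2$, and let $u_1,u_2$ be the unit vectors. In the frame $G\times G$, make $p$ true on the diagonal, $z$ at $(0,0)$, $e_k$ at all $(g+u_k,g)$, and the tile of $g$ at $(g,g)$. Then $f_k$ maps $\{(g,g)\}$ to $\{(g+u_k,g+u_k)\}$. So the antecedent of \eqref{impS5} is true at $(g,g)$ when $x$ denotes $\{(g,g)\}$. The conjuncts of $\alpha$ not involving $\iota$ are true at $(0,0)$. By Lemma~\ref{chart}, $\alpha$ is $L'$-consistent.

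Conversely, suppose $\alpha$ is true at a point of the canonical model, and work in its cone. Call a formula $\theta$ a \emph{block} if $\blk(\theta)$ is true. A point satisfying a block $\theta$ satisfies $p$, hence $\iota$, and hence $\chi(\theta)$. So all $\theta_{ij}=f_1^if_2^jz$ are blocks. We have $f_1\theta_{ij}=\theta_{i+1,j}$, and induction on $i$ shows that $f_2\theta_{ij}$ agrees with $\theta_{i,j+1}$. Any two points of a block are joined by an $R_1$-step and an $R_2$-step within the block, so they carry the same tile. The tiles of the $\theta_{ij}$ form a tiling of $\mathbb N^2$. Therefore, $L'$-consistency is undecidable.
\end{proof}

\section{Repairing Interpolation for $\wKF$}\label{wk4}

Let $\mathcal A$ be the class of irreflexive weakly transitive frames. These are the Alexandrov spaces, with $\Diamond$ read as the derivative. Their logic is $\wKF$, since a reflexive point can be replaced by two irreflexive ones that see each other. We add unary connectives $\Ds$ and $\Cn_k$, for $k\ge1$, with the truth conditions
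\begin{align*}
w\models\Ds\chi&\quad\text{iff}\quad v\models\chi\text{ for some $v$ with }wR^sv,\\
w\models\Cn_k\chi&\quad\text{iff}\quad v\models\chi\text{ for at least $k$ points }v\in C(w).
\end{align*}
Let $\wKF^\sharp$ be the logic of $\mathcal A$ in this language. It is a conservative expansion of $\wKF$. It contains $\Diamond p\leftrightarrow\Ds p\lor\Cn_2p\lor(\Cn_1p\land\neg p)$, so in the next two proofs we assume that $\Diamond$ has been eliminated.

\begin{lemma}\label{cip}
$\wKF^\sharp$ has the CIP.
\end{lemma}
\begin{proof}
Suppose $\varphi\to\psi$ has no interpolant, and let $\varrho$ be the set of shared variables. We show that $\varphi\land\neg\psi$ is satisfiable. The class $\mathcal A$ and all connectives are first-order definable. So compactness gives $\omega$-saturated models over $\mathcal A$ with $\mathfrak M_1,r_1\models\varphi$ and $\mathfrak M_2,r_2\models\neg\psi$ such that $r_1$ and $r_2$ satisfy the same $\varrho$-formulas. Let $Z$ relate points of $\mathfrak M_1$ and $\mathfrak M_2$ that satisfy the same $\varrho$-formulas. Whenever $u_1Zu_2$, the following hold, the second by saturation:
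\begin{itemize}
\item[--] $u_1$ and $u_2$ agree on $\varrho$, and for each $k$, each assignment to $\varrho$ occurs at least $k$ times in $C(u_1)$ iff it does in $C(u_2)$;
\item[--] each $R^s$-successor of $u_1$ is $Z$-related to an $R^s$-successor of $u_2$, and conversely.
\end{itemize}
These conditions are first-order. Passing to an elementary substructure of $(\mathfrak M_1,\mathfrak M_2,Z,r_1,r_2)$, we may assume that they hold with both models countable. Then, for each $(u_1,u_2)\in Z$, we can fix a bijection $\beta_{u_1u_2}\colon C(u_1)\to C(u_2)$ that preserves $\varrho$ and maps $u_1$ to $u_2$.

A \emph{path} is a finite sequence of pairs in $Z$ that starts with $(r_1,r_2)$ and is $R^s$-increasing in both coordinates. The points of our model are the pairs $(\pi,v)$, where $\pi$ is a path with last element $(u_1,u_2)$ and $v\in C(u_1)$. Put $g_1(\pi,v)=v$ and $g_2(\pi,v)=\beta_{u_1u_2}(v)$. Let $(\pi,v)R(\pi',v')$ iff $\pi$ is a proper prefix of $\pi'$, or $\pi=\pi'$ and $v\ne v'$. This frame is in $\mathcal A$.

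Pull back the variables of $\varphi$ along $g_1$ and those of $\psi$ along $g_2$; the two agree on $\varrho$. Each $g_i$ maps every cluster bijectively onto a cluster and is a p-morphism for $R^s$. So $g_1$ preserves $\varphi$ and $g_2$ preserves $\psi$. Hence $\varphi\land\neg\psi$ is true at $((r_1,r_2),r_1)$.
\end{proof}

\begin{lemma}\label{pspace}
$\wKF^\sharp$ is \PSpace-complete, with the indices $k$ written in unary.
\end{lemma}
\begin{proof}
Already $\wKF$ is \PSpace-hard~\cite{Ladner}. For the upper bound, note that eliminating $\Diamond$ increases the number of subformulas only linearly. Given $\varphi$, let $\Gamma$ consist of the subformulas of $\Cn_1\varphi$ that begin with $\Ds$ or some $\Cn_k$, together with $\Cn_1\chi$ for each such subformula $\Ds\chi$. For $\tp\subseteq\Gamma$, let $\chi^\tp$ be the Boolean formula obtained from $\chi$ by replacing its maximal subformulas from $\Gamma$ by $\top$ if they are in $\tp$ and by $\bot$ otherwise.

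Call $\tp$ \emph{coherent} if there is a nonempty family of Boolean assignments such that, for all $\Cn_k\chi\in\Gamma$, we have $\Cn_k\chi\in\tp$ iff at least $k$ members of the family satisfy $\chi^\tp$. It is enough to keep $k$ witnesses for each $\Cn_k\chi\in\tp$ and one arbitrary member, so coherence is in NP.

Let $D(\tp)=\{\chi\mid\Ds\chi\in\tp\}$ and $N(\tp)=D(\tp)\cup\{\chi\mid\Ds\chi\in\Gamma,\ \Cn_1\chi\in\tp\}$. By recursion on $|D|$, call $D$ \emph{good} if, for each $\chi\in D$, there is a coherent $\tp$ such that $\Cn_1\chi\in\tp$, $N(\tp)\subseteq D$, and $D(\tp)$ is either $D$ or a good proper subset of $D$. This can be checked in polynomial space. We claim that $\varphi$ is satisfiable iff there is a coherent $\tp$ with $\Cn_1\varphi\in\tp$ and $D(\tp)$ good.

If $\tp$ is the set of formulas from $\Gamma$ true at a point of a model, then $\tp$ is coherent, and $D(\tp)$ is good by induction on its size. Conversely, build a tree with the given set at its root, giving each node $\tp$ one child for each $\chi\in D(\tp)$, as provided by goodness. Replace each node by a cluster carrying its family of assignments, with $R^s$ the descendant relation. We have $N(\tp')\subseteq D(\tp)$ for every proper descendant $\tp'$ of $\tp$. So induction on formulas shows that the members of $\Gamma$ true in the cluster of $\tp$ are exactly those in $\tp$.
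\end{proof}

\begin{lemma}\label{least}
Let $\mathcal C$ be a set of new connectives, each interpreted in every frame from $\mathcal A$ by an operation on subsets. Suppose that the logic of $\mathcal A$ in the expanded language has the CIP. Then $\Ds$ and all $\Cn_k$ are definable in it. If the operations are invariant under isomorphisms, then $\mathcal C$ is infinite.
\end{lemma}
\begin{proof}
Let $\nu(x)=x\land\neg\Diamond x$. In a frame from $\mathcal A$, this is true at $w$ iff $w$ is the only $x$-point in its cone. In that case, $\Dp x$ defines $C(w)$ within the cone. For the connective $\Ds$, put
\[
\theta^+=\nu(x)\land\Diamond(p\land\neg\Dp x),\qquad\theta^-=\nu(y)\land\neg\Diamond(p\land\neg\Dp y),
\]
and for $\Cn_k$, put
\[
\theta^+=\nu(x)\land\bigwedge_{i=1}^k\Dp\bigl(p\land\Dp x\land q_i\land\bigwedge_{j\ne i}\neg q_j\bigr),\qquad
\theta^-=\nu(y)\land\Bp\bigl(p\land\Dp y\to\bigvee_{i=1}^{k-1}\nu(r_i)\bigr).
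\]
In each case, the connective applied to $p$ is true at $w$ iff some valuation of the other variables makes $\theta^+$ true at $w$. It is false at $w$ iff some valuation makes $\theta^-$ true there. So $\theta^+\to\neg\theta^-$ is valid, and any interpolant for it defines the connective.

Now suppose $\mathcal C$ is finite and invariant. In a frame $(W,\ne)$, every permutation is an automorphism, so each connective restricts to an operation on $\{\emptyset,W\}$. There are finitely many possibilities for these restrictions. Hence two such frames, of finite sizes $l<k$, validate the same variable-free formulas. But $\Cn_k\top$ distinguishes them, and it is equivalent to a variable-free formula.
\end{proof}

Together, the three lemmas answer the question from~\cite{KWZ}:

\begin{theorem}\label{repair}
$\wKF^\sharp$ is a \PSpace-complete repair of $\wKF$. It is the least expressive repair whose connectives are operations on Alexandrov spaces. No finite set of such operations that are invariant under homeomorphisms gives a repair.
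\end{theorem}

\section{Undecidability of Repairs}\label{undec}

Let $\mathsf W_n=\wKF\oplus\grz\oplus\bw_n$, where
\[
\grz=p\to\Dp\bigl(p\land\Bp(\Dp p\to p)\bigr)
\]
is the Grzegorczyk axiom for $\Dp$. A finite rooted frame $(W,R)$ validates $\mathsf W_n$ iff $(W,R^+)$ is a poset of width at most $n$. Call a logic $L\supseteq\mathsf W_n$ \emph{$n$-full} if every finite rooted poset of width at most $n$ is $(W,R^+)$ for some frame $(W,R)$ for $L$. All logics between $\mathsf W_n$ and $\GL_n$, and all logics between $\mathsf W_n$ and $\Grz_n$, are $n$-full.

\begin{theorem}\label{main}
Let $n\ge2$ and let $L$ be $n$-full. Then every conservative expansion of $L$ in which $\varphi_n\to\psi_n$ has an interpolant is undecidable. In particular, $\GL_n$ and $\Grz_n$ have no decidable repair.
\end{theorem}

The proof takes up the rest of this section. Fix such an expansion $L'$ with an interpolant $\iota(s,t)$, and put
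\[
\Bef(s,t)=\Dp s\land\iota(s,t).
\]
We read this as `$s$ before $t$'. Its truth value is known to us in just two situations. Let $S$ and $T$ be subsets of a finite rooted poset $Q$. Call the pair $(S,T)$
\begin{itemize}
\item[--] \emph{exposed} if some point of $S$ is seen by no point of $T$;
\item[--] \emph{fenced} if $S=\emptyset$, or there is an antichain of $n$ points, each of which is seen by some point of $T$ and by no point of $S$.
\end{itemize}

\begin{lemma}\label{before}
Let $h$ be a chart at $w$ onto $Q$, and let $\theta_S$ and $\theta_T$ define $h^{-1}(S)$ and $h^{-1}(T)$. Then $\Bef(\theta_S,\theta_T)$ is true at $w$ if $(S,T)$ is exposed, and false at $w$ if $(S,T)$ is fenced.
\end{lemma}
\begin{proof}
The conjunct $\Dp\theta_S$ is true at $w$ iff $S\ne\emptyset$. For the other conjunct, apply Lemma~\ref{chart}~$(b)$. If $q$ denotes a point of $S$ seen by no point of $T$, then $\varphi_n$ is true at the root of $Q$. If $x_1,\dots,x_n$ denote the points of an antichain as above, then $\psi_n$ is false there.
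\end{proof}

We shall encode a computation in a poset of width $n$ and check each step by means of $\Bef$. The encoding must ensure that Lemma~\ref{before} both confirms every correct step and detects the first incorrect one.

A \emph{queue machine} $\mathsf M$ has a finite set $\Sigma$ of states, with subsets of \emph{reading} and \emph{accepting} states, a reading initial state $\sigma_0$, and a partial function $\delta$ with values in $\Sigma\setminus\{\sigma_0\}$. The elements of the domain of $\delta$ are called \emph{moves}. A move \emph{from} a reading state $\sigma$ is a pair $(\sigma,\tau)\in\Sigma^2$. A move from a non-reading state $\sigma$ is $\sigma$ itself, and then $\delta(\sigma)$ must be reading. The \emph{run} $\sigma_0,\sigma_1,\dots$ and the \emph{reading position} $g$ are defined by $g(0)=-1$ and
\[
\begin{array}{lll}
g(i+1)=g(i)+1,&\ \sigma_{i+1}=\delta(\sigma_i,\sigma_{g(i)+1}),&\ \text{if $\sigma_i$ is reading},\\[2pt]
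g(i+1)=g(i),&\ \sigma_{i+1}=\delta(\sigma_i),&\ \text{otherwise}.
\end{array}
\]
The run ends when $\delta$ is undefined. Along the run, we have
\begin{equation}\label{gprop}
g(1)=0,\qquad g(i)<i,\qquad g(i)\le g(i+1)\le g(i)+1,\qquad g(i)<g(i+2).
\end{equation}
We also require $\mathsf M$ to have \emph{clocks} $a,b\colon\Sigma\to\mathbb Z_5$ with $a(\sigma_0)=0$ and $b(\sigma_0)=-1$ such that
\begin{itemize}
\item[--] if $\delta(\sigma,\tau)=\sigma'$, then $a(\sigma')=a(\sigma)+1$ and $b(\sigma')=a(\tau)=b(\sigma)+1$;
\item[--] if $\delta(\sigma)=\sigma'$, then $a(\sigma')=a(\sigma)+1$ and $b(\sigma')=b(\sigma)$.
\end{itemize}
Thus, $a(\sigma_i)\equiv i$ and $b(\sigma_i)\equiv g(i)$, where all congruences are modulo $5$. The machine \emph{accepts} if its run contains an accepting state, and \emph{rejects} if its run is finite and contains none.

\begin{lemma}\label{insep}
No decidable set contains all accepting queue machines and no rejecting one.
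\end{lemma}
\begin{proof}
The corresponding statement is well known for Turing machines started on an empty one-way infinite tape. Write the configuration of such a machine at time $t$ as a word $K_t$ with positions $0,\dots,t$, the state being attached to the scanned symbol. Symbol $j$ of $K_{t+1}$ is determined by symbols $j-1,j,j+1$ of $K_t$, where these exist.

Each state of the simulating queue machine carries an output symbol, and reading a state means reading its output. The outputs along the run will spell $K_0\#K_1\#\cdots$, with $\sigma_0$ giving $K_0$. The machine remembers the last three symbols read and acts as follows.
\begin{itemize}
\item[--] On reading symbol $0$ of $K_t$, it outputs the $\#$ that follows $K_t$.
\item[--] On reading symbol $j\ge1$ of $K_t$, it outputs symbol $j-1$ of $K_{t+1}$.
\item[--] On reading the $\#$ that follows $K_t$, it outputs symbol $t$ of $K_{t+1}$ and enters a non-reading state. In the next step it outputs symbol $t+1$.
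\end{itemize}
A state is accepting if its output contains the accepting state of the Turing machine. There is no move from a state whose output contains a halting state. The clocks are added as two further components of the state.
\end{proof}

Fix a queue machine $\mathsf M$. Let $P$ consist of the pairs $(c,i)$, where $c\in\{1,\dots,n\}$ is a \emph{colour} and the \emph{level} $i$ is an index in the run. We let
\[
(c,i)\text{ see }(d,j)\qquad\text{iff}\qquad(c=d\text{ and }j\le i)\ \text{ or }\ (c\ne d\text{ and }j\le g(i)).
\]
By \eqref{gprop}, this is a partial order. It is a union of $n$ chains, and so has width at most $n$. We take a variable $\lab c\sigma$, called a \emph{label}, for each colour $c$ and state $\sigma$, and give $(c,i)$ the label $\lab c{\sigma_i}$. For $m\in\mathbb Z_5$, let $[c,m]$ be the disjunction of all $\lab c\sigma$ with $a(\sigma)=m$. An \emph{upset} is a set containing the cone of each of its points.

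\begin{lemma}\label{fence}
Let $Q$ be a finite rooted poset that has the cone of $(c,j)$ in $P$ as an upset. If $(c,j)\in T$ and
\[
S\subseteq\{(c,l)\mid l\le j-3\}\cup\{(d,l)\mid d\ne c,\ l<g(j)\},
\]
then $(S,T)$ is fenced.
\end{lemma}
\begin{proof}
Suppose $S\ne\emptyset$. Then $m=g(j)\ge0$. Let $k=\max(j-2,m)$. By \eqref{gprop}, $g(k)<m\le k\le j$ and $g(m)<m$. So $(c,k)$ and the points $(d,m)$ with $d\ne c$ form an antichain of $n$ points, all seen by $(c,j)$. A point $(c,l)\in S$ sees none of them because $l<k$ and $g(l)\le g(k)<m$. A point $(d,l)\in S$ with $d\ne c$ sees none of them because $l<m$.
\end{proof}

Let $e$ be a move from $\sigma$, and write $a=a(\sigma)$ and $b=b(\sigma)$. For a colour $c$, let $\mathit{test}(c,e)$ be the conjunction of the following formulas, where $d$ ranges over the colours different from $c$:
\begin{align}
&\Bef\bigl(\lab c\sigma,[c,a-1]\bigr),\label{t1}\\
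\neg&\Bef\bigl([c,a+2],[c,a]\bigr),\label{t2}\\
\neg&\Bef\bigl([d,b+2],[c,a]\bigr),\label{t3}\\
&\Bef\bigl(\lab d\tau,[c,a]\bigr),&&\text{if }e=(\sigma,\tau),\label{t4}\\
\neg&\Bef\bigl([d,b+1],[c,a]\bigr),&&\text{if }e=\sigma.\label{t5}
\end{align}
Let $\alpha_{\mathsf M}$ say that the current point has a label with an accepting state, that every point of its cone has exactly one label, and that, for all $c$ and all $\sigma'\ne\sigma_0$,
\begin{align}
&\Bp\bigl(\lab c{\sigma_0}\to\Bp\lab c{\sigma_0}\bigr),\label{start}\\
&\Bp\bigl(\lab c{\sigma'}\to\bigvee_{\delta(e)=\sigma'}\mathit{test}(c,e)\bigr).\label{step}
\end{align}
As $\iota$ is fixed, $\alpha_{\mathsf M}$ is computable from $\mathsf M$.

\begin{lemma}\label{acc}
If $\mathsf M$ accepts, then $\alpha_{\mathsf M}$ is $L'$-consistent.
\end{lemma}
\begin{proof}
Let $\sigma_N$ be accepting. As $L$ is $n$-full, Lemma~\ref{chart}~$(a)$ gives a label-preserving chart $h$ at some $w$ onto the cone of $(1,N)$. All conjuncts of $\alpha_{\mathsf M}$ except \eqref{step} are plain and true at $(1,N)$, and so they are true at $w$.

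For \eqref{step}, let $h(v)=(c,j+1)$, and let $e$ be the move of the run from $\sigma_j$ to $\sigma_{j+1}$. Then $a\equiv j$ and $b\equiv g(j)$. The map $h$ restricts to a chart at $v$ onto the cone of $(c,j+1)$, in which we evaluate the arguments of $\Bef$.

The pair in \eqref{t1} is exposed: $(c,j)$ has the label $\lab c\sigma$, and all $[c,a-1]$-points have level at most $j-1$. The pair in \eqref{t4} is exposed too: $(d,g(j)+1)$ lies in the cone and has the label $\lab d\tau$, and all $[c,a]$-points have level at most $j$. The first sets in \eqref{t2}, \eqref{t3} and \eqref{t5} only contain points of levels at most $j-3$, $g(j)-3$ and $g(j)-4$, respectively. So these pairs are fenced by Lemma~\ref{fence}. By Lemma~\ref{before}, $\mathit{test}(c,e)$ is true at $v$.
\end{proof}

\begin{lemma}\label{rej}
If $\mathsf M$ rejects, then $\alpha_{\mathsf M}$ is not $L'$-consistent.
\end{lemma}
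\begin{proof}
Now $P$ is finite. Suppose $\alpha_{\mathsf M}$ is true at a point $w_0$ of the canonical model. We work in the cone of $w_0$.

\smallskip\noindent\emph{Step 1: the correct part of the model.}
Put $\eta_{c,0}=\lab c{\sigma_0}$ and $\eta_{c,i+1}=\lab c{\sigma_{i+1}}\land\Dp\eta_{c,i}$. Consecutive states of the run are different. So, in $P$, the formula $\eta_{c,i}$ is true at $(c,i)$ and can only be true at points $(c,l)$ with $l\ge i$. Hence $\gamma_{(c,i)}=\eta_{c,i}\land\neg\Dp\eta_{c,i+1}$ is true in $P$ exactly at $(c,i)$; we omit the second conjunct if $i$ is the last level. For $u,u'$ ranging over $P$, let
\[
\Delta=\Bp\Bigl(\bigvee_u\gamma_u\land\bigwedge_{u\text{ sees }u'}(\gamma_u\to\Dp\gamma_{u'})\land\bigwedge_{u\text{ does not see }u'}(\gamma_u\to\neg\Dp\gamma_{u'})\Bigr).
\]
This formula is plain and true throughout $P$. Let $U$ be the upset that it defines in the cone of $w_0$. Each $v\in U$ satisfies $\gamma_u$ for exactly one $u$, which we denote by $h(v)$. The map $h\colon U\to P$ is a label-preserving p-morphism with definable fibres. As no accepting state occurs in $P$, we have $w_0\notin U$.

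\smallskip\noindent\emph{Step 2: a first incorrect point.}
Consider the finitely many formulas $\Dp(\gamma_u\land\Delta)$ and $\Dp(\ell\land\neg\Delta)$, for $u\in P$ and labels $\ell$. Choose $w\notin U$ at which as few of them as possible are true. Then the same ones are true at every point outside $U$ seen by $w$.

Let $\ell$ be the label of $w$ and let $\theta=\ell\land\neg\Delta$. By $\grz$, the point $w$ sees some $v$ satisfying $\theta\land\Bp(\Dp\theta\to\theta)$. Every point outside $U$ seen by $v$ satisfies $\Dp\theta$, and so has the label $\ell$. Since $v$ and $w$ agree on the formulas above, every point outside $U$ seen by $w$ has the label $\ell$ as well.

Let $V$ be the image under $h$ of the points of $U$ seen by $w$. It is an upset of $P$, possibly empty. Let $Q$ be $V$ with a new root $r$ labelled by $\ell$. Sending the points outside $U$ to $r$, we obtain from $h$ a label-preserving chart at $w$ onto $Q$.

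\smallskip\noindent\emph{Step 3: this point is correct after all.}
We claim that
\begin{equation}\label{goal}
\text{there is $u\in P$ with the label $\ell$ whose cone is $V\cup\{u\}$.}
\end{equation}
Given this, sending $r$ to $u$ and fixing $V$ is a label-preserving p-morphism from $Q$ to $P$. Then $\Delta$ is true at $w$, which contradicts $w\notin U$.

Let $\ell=\lab c{\sigma'}$. If $\sigma'=\sigma_0$, then $V\subseteq\{(c,0)\}$ by \eqref{start}, and we take $u=(c,0)$. Otherwise, by \eqref{step}, $\mathit{test}(c,e)$ is true at $w$ for a move $e$ from some $\sigma$ with $\delta(e)=\sigma'$. Write $a=a(\sigma)$ and $b=b(\sigma)$. The root $r$ has colour $c$, and $a(\sigma')=a+1$. So $r$ satisfies none of the arguments of $\Bef$ in \eqref{t1}--\eqref{t5}, and they all denote subsets of $V$. By Lemma~\ref{before}, the pairs in \eqref{t1} and \eqref{t4} are not fenced, and those in \eqref{t2}, \eqref{t3} and \eqref{t5} are not exposed.

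By \eqref{t1}, some point of $V$ has the label $\lab c\sigma$. Let $j$ be greatest such that $(c,j)\in V$ and $j\equiv a$. Then $\sigma_j=\sigma$. Indeed, otherwise all $\lab c\sigma$-points of $V$ have level at most $j-5$. In that case $j\ge5$, and Lemma~\ref{fence} applied to $(c,j-1)$ shows that the pair in \eqref{t1} is fenced. It follows that $b\equiv g(j)$.

The $[c,a]$-points of $Q$ only see points in the cone of $(c,j)$. So the first sets in \eqref{t2}, \eqref{t3} and \eqref{t5} lie in this cone. From \eqref{t2} and \eqref{t3} we obtain
\begin{equation}\label{upper}
(c,j+2)\notin V\qquad\text{and}\qquad(d,g(j)+2)\notin V\ \text{ for all }d\ne c.
\end{equation}
As $V$ is an upset, it contains no points of these colours at greater levels either. There are two cases.
\begin{description}
\item[\rm\emph{Case} $e=\sigma$:] By \eqref{t5}, $(d,g(j)+1)\notin V$ for all $d\ne c$.
\item[\rm\emph{Case} $e=(\sigma,\tau)$:] For each $d\ne c$, the point $(d,g(j)+1)$ is in $V$ and has the label $\lab d\tau$. Otherwise, by \eqref{upper} and $a(\tau)\equiv g(j)+1$, all $\lab d\tau$-points of $V$ would have level at most $g(j)-4$, and the pair in \eqref{t4} would be fenced by Lemma~\ref{fence}. As $n\ge2$, such a colour $d$ exists, and so $\sigma_{g(j)+1}=\tau$.
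\end{description}
In either case, $e$ is the move that $\mathsf M$ makes at index $j$. So the run continues with $\sigma_{j+1}=\sigma'$. Moreover, $V$ contains the cone of $(c,j)$, its points of colour $c$ have level at most $j+1$, and its points of each other colour are exactly those of level at most $g(j+1)$. Thus, \eqref{goal} holds with $u=(c,j+1)$.
\end{proof}

By Lemmas~\ref{insep}, \ref{acc} and \ref{rej}, the set $\{\mathsf M\mid\neg\alpha_{\mathsf M}\notin L'\}$ is undecidable, and hence so is $L'$. This proves Theorem~\ref{main}.

\section{A Dichotomy for Width Two}\label{two}

Subframe logics above $\wKF$ have the finite model property, and their frames are closed under taking substructures~\cite{Fine,BGJ}. For those containing $\mathsf W_2$, Theorem~\ref{main} describes the only obstacle to a decidable repair.

\begin{theorem}\label{dich}
A finitely axiomatisable subframe logic $L\supseteq\mathsf W_2$ has a decidable repair iff it is not $2$-full.
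\end{theorem}

The combinatorial part of the proof is a version for posets of Lozin's theorem that proper hereditary classes of bipartite permutation graphs have bounded clique-width~\cite{Lozin}. We prove it in the form needed.

\begin{proof}
$(\Rightarrow)$ is Theorem~\ref{main}. For $(\Leftarrow)$, we first represent posets by words. Given a finite word over $\mathbb N$, write $\rho(x)$ for the letter at position $x$, called its \emph{row}. Order the positions by
\[
x<y\quad\text{iff}\quad\rho(y)\ge\rho(x)+2,\ \text{ or }\ \rho(y)-\rho(x)\in\{0,1\}\text{ and $x$ is to the left of $y$}.
\]

Every finite poset of width at most $2$ arises in this way. Indeed, partition it into chains $A$ and $B$ by Dilworth's theorem. As subwords represent subposets, we may assume that it has a least element, which lies in $A$. Let $\rho(x)$ be the greatest number of changes between $A$ and $B$ along a chain from the least element to $x$. Then $\rho$ is monotone, and it is even on $A$ and odd on $B$. If $\rho(y)\ge\rho(x)+2$, then an optimal chain to $y$ contains a point $z$ with $\rho(z)=\rho(x)+2$. This $z$ is comparable with $x$, and so $x<z\le y$. Finally, the points of row $i$ below a point $y$ of row $i+1$ form an initial segment of row $i$ that grows with $y$. So we can build the word row by row, inserting the points $y$ of row $i+1$ in their order so that exactly this segment of row $i$ lies to the left of $y$.

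Suppose now that a finite rooted poset $P_0$ of width at most $2$ is not the reflexive closure of any frame for $L$. As $L$ is a subframe logic, $P_0$ does not embed in such a closure either. Choose $m\ge2$ such that $P_0$ is represented by a word of length at most $m$ with letters less than $m$. Let $(W,R)$ be a finite rooted frame for $L$, and fix a word representing $(W,R^+)$. For no $j\ge0$ does it have the scattered subword
\[
(jm,\ jm+1,\ \dots,\ jm+m-1)^m.
\]
Search for this subword greedily from the left, starting a new segment at each letter found. This cuts the word into at most $m^2$ segments. Each of them omits the letter that was being sought in it. Let $X_j$ be the set of positions whose row is less than the omitted letter of their segment, and let $X_{-1}=\emptyset$. The set $X_j$ contains all rows less than $jm$ and only meets rows less than $(j+1)m$. So $X_j\subseteq X_{j+1}$, and $X_{j+1}\setminus X_j$ meets at most $2m$ rows.

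Call two points of a set $X\subseteq W$ \emph{$X$-equivalent} if they have the same successors and the same predecessors outside $X$. Points in rows at most $jm-2$ are below all points outside $X_j$. Any two points of $X_j$ in the same row and the same segment are $X_j$-equivalent: a point outside $X_j$ either lies in another segment, and so on the same side of both, or has a row greater than theirs by at least $2$. Thus, $X_j$-equivalence has at most $K=m^2(m+1)+1$ classes.

List the points of $X_0$, then those of $X_1\setminus X_0$, and so on, each set from left to right. Let $Y$ be an initial segment of this list, say $X_j\subseteq Y\subseteq X_{j+1}$. Points that are $X_j$-equivalent are $Y$-equivalent. So are points of $Y\setminus X_j$ that are $X_{j+1}$-equivalent and lie in the same row. Hence $Y$-equivalence has at most $K'=K(2m+1)$ classes. We can therefore construct $(W,R)$ with $K'+1$ vertex labels. Add the points in the order of the list, each with a spare label and with its loop if it has one; join it to the appropriate classes; and relabel, merging classes that have become equivalent. This means that $(W,R)$ has clique-width at most $K'+1$.

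For each $k$, the MSO theory of finite directed graphs of clique-width at most $k$ is decidable~\cite{CE}. As $L$ is finitely axiomatisable, being a rooted frame for $L$ is expressed by an MSO sentence. So the finite rooted frames for $L$ have a decidable MSO theory. They determine $L$, and Lemma~\ref{mso} applies.
\end{proof}

A proper extension of $\GL_2$ or $\Grz_2$ loses some finite rooted frame, and no other frame for that logic has the same reflexive closure. This gives:

\begin{corollary}
Among the finitely axiomatisable subframe logics containing $\GL_2$, only $\GL_2$ has no decidable repair. The same holds for $\Grz_2$.
\end{corollary}

\section{Discussion}\label{disc}

The term `repair' goes back to Areces, Blackburn and Marx~\cite{ABM}, who restored interpolation in quantified modal logic by hybrid operators. Least repairs were found by ten Cate~\cite{tenCate} for hybrid languages and for modal logic with the difference operator, by Gheerbrant and ten Cate~\cite{GtC} for linear temporal languages, and by ten Cate and Comer~\cite{tCC} for fragments of first-order logic. The first part of Lemma~\ref{least} follows their method. The treatment of a frame as a tree of clusters, with counting inside each cluster, is close to the analysis of the hybrid binder over transitive frames in~\cite{MSSW}.

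Ten Cate~\cite{tenCate} and ten Cate and Comer~\cite{tCC} also show that extensions with the CIP of several logics, two-variable first-order logic among them, are undecidable. Their extensions are abstract logics interpreted in the same structures as the original one. Theorem~\ref{s5} is a variant of their result that needs neither this assumption nor equality. Theorem~\ref{main} concerns a single transitive modality and a different reason for the failure of interpolation. We know of no earlier example of a decidable transitive logic without a decidable repair. The description of machine runs by formulas that define individual points is a familiar device in undecidability proofs for modal logics, due in particular to Chagrov; see~\cite{CZ}.

These results bear on the choice between the two responses to a failure of the CIP. For $\wKF$ both are available. Interpolant existence is decidable but \textsc{coNExpTime}-hard~\cite{KWZ}, whereas the repair leaves validity in \PSpace. For $\SxS$, interpolant existence is decidable~\cite{KWZ23}, while by Theorem~\ref{s5} every repair destroys decidability.

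Several questions remain open. Our proof does not cover $\mathsf{K4}\oplus\bw_n$ and $\mathsf{S4}\oplus\bw_n$ for $n\ge2$. Without $\grz$, the first incorrect point in Lemma~\ref{rej} may lie in a cluster containing all labels, and there Lemma~\ref{before} gives no information. Do these logics have decidable repairs? The same can be asked of the superintuitionistic logics of bounded width. We also do not know how Theorem~\ref{dich} extends beyond width two, or whether Theorem~\ref{repair} has an analogue for the class of all topological spaces.

\end{document}
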